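# A Short Proof of Local Convergence for Generalized Tensor Estimation

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper gives a short, self-contained proof of the main theorem of Han, Willett and Zhang (2022), which says that regularized projected gradient descent on a Tucker factorization converges linearly until it reaches the statistical error. We treat the Tucker product and the Gram matrices of the factors as a single smooth map. The loss and the regularizer then satisfy one restricted correlated gradient inequality together. Error contraction follows by expanding one square, and the noise enters only through the triangle inequality. The hypotheses and the dependence on every parameter are preserved, and a wider range of regularization weights is allowed. The same proof covers tensors of any order.

## 1. Introduction

Low-rank tensors are the parameters of many statistical models, including tensor regression and tensor PCA with Gaussian, Poisson or binomial entries. Han, Willett and Zhang (2022), henceforth HWZ, fit all of these models with one algorithm, and their error bounds rest on one deterministic convergence argument. The purpose of this paper is to simplify that argument.

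### 1.1. Generalized Tensor Estimation

Let $L$ be a loss function and $\mathcal X^*$ an unknown tensor of low Tucker rank. The algorithm of HWZ writes $\mathcal X=[\![\mathcal S;\mathbf U_1,\mathbf U_2,\mathbf U_3]\!]$, penalizes $\mathbf U_k^\top\mathbf U_k-b^2\mathbf I$, and takes projected gradient steps in the four blocks. Informally, their Theorem 3.1 states that from a warm start,

$$\|\mathcal X^{(t)}-\mathcal X^*\|_F^2\lesssim \xi^2+(1-c)^t\|\mathcal X^{(0)}-\mathcal X^*\|_F^2,$$

where $\xi$ is the noise level.

The original proof estimates the contributions of the factors, the core, the regularizer and the noise separately, and then balances them. We avoid this separation by working with the residual map

$$\Psi=\Big(\mathcal X-\mathcal X^*,\ \mu(\mathbf U_1^\top\mathbf U_1-b^2\mathbf I),\ \mu(\mathbf U_2^\top\mathbf U_2-b^2\mathbf I),\ \mu(\mathbf U_3^\top\mathbf U_3-b^2\mathbf I)\Big).$$

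For a suitable $\mu$, the regularized problem is an *unregularized* problem in the variable $\Psi$, with the same curvature constants as $L$. The convergence argument then uses only that $\Psi$ is smooth and that it controls the distance to its zero set. Table 1 compares the two proofs.

| Ingredient | HWZ (arXiv version, Appendices C and E) | This paper |
|---|---|---|
| One gradient step | Separate estimates for factors and core | One expansion of a square |
| Regularizer | Its own estimates, balanced against the loss | Extra coordinates of $\Psi$ |
| Higher-order terms | Tensor perturbation identity (Lemma E.3) | Taylor's theorem |
| Noise | Tracked through the linear and quadratic terms | Triangle inequality |
| Factor error versus tensor error | Angle bound and two seven-term expansions (Lemma E.2) | Angle bound and Lipschitz continuity of $\Psi$ |

*Table 1. Comparison of the two proofs.*

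### 1.2. Related Literature

The closest work is HWZ. We keep their error measure, the distance between factorizations up to rotation, and their treatment of the projection. The polar decomposition and principal-angle argument in our Lemma B.2 also comes from their Lemma E.2, which uses Cai and Zhang (2018). We prove everything that we use.

Several other papers analyze gradient methods on Tucker factors. Zhang, Wang, Li and Sun (2024) give an order-$d$ version of the theorem for robust gradients without projections, with the same error measure and the same powers of the condition number. Qin, Wakin and Zhu (2025) derive a Riemannian regularity condition for a different algorithm, which keeps the factors exactly orthonormal. Tong et al. (2022) replace the regularizer by a preconditioner. We know of no shorter proof of the theorem of HWZ than the one given here.

Our method comes from nonlinear inverse problems. De Hoop, Qiu and Scherzer (2012, 2015) prove convergence of Landweber and projected steepest descent iterations from a Lipschitz derivative and a Lipschitz stability estimate. Our inequality (A.4) is a form of the tangential cone condition of Hanke, Neubauer and Scherzer (1995). For low-rank matrices, Charisopoulos et al. (2021) combine approximation and sharpness in a similar way, and Tu et al. (2016) and Park et al. (2018) merge a balancing regularizer with the loss by stacking the two factors. Treating gradient noise as a perturbation of a contraction is classical (Polyak, 1987). Our contribution is the reduction of the theorem of HWZ to this scheme through $\Psi$, with no loss in any parameter.

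### 1.3. Organization of the Paper

Section 2 introduces the notation and the model. Section 3 states the theorem and outlines its proof, Section 4 treats tensors of general order, and Section 5 concludes. The full proof is in Appendix A, and its two lemmas are proved in Appendix B.

## 2. Generalized Tensor Estimation Model

### 2.1. Notation and Preliminaries

We write $\mathbb O_r$ for the $r\times r$ orthogonal matrices and $\mathcal M_k$ for the mode-$k$ matricization. The Euclidean norm of a matrix, a tensor or a tuple of these is $\|\cdot\|_F$. For a matrix or linear map, $\|\cdot\|$ is the operator norm. For a tensor, we set $\|\mathcal S\|=\max_k\|\mathcal M_k(\mathcal S)\|$. For matrices and tensors alike, $\|\cdot\|\le\|\cdot\|_F$.

A factorization is a tuple $\theta=(\mathcal S,\mathbf U_1,\mathbf U_2,\mathbf U_3)$ with $\mathcal S\in\mathbb R^{r_1\times r_2\times r_3}$ and $\mathbf U_k\in\mathbb R^{p_k\times r_k}$. Its Tucker product $[\![\theta]\!]=\mathcal S\times_1\mathbf U_1\times_2\mathbf U_2\times_3\mathbf U_3$ is linear in each block and satisfies

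$$\mathcal M_k([\![\theta]\!])=\mathbf U_k\,\mathcal M_k(\mathcal S)\,(\mathbf U_{k+2}\otimes\mathbf U_{k+1})^\top,$$

with indices modulo 3. Denoting the four blocks by $\theta_0,\dots,\theta_3$, we obtain

$$\big\|[\![\theta]\!]\big\|_F\le\|\theta_i\|_F\prod_{j\ne i}\|\theta_j\|,\qquad i=0,1,2,3.\tag{2.1}$$

If the $\mathbf U_k$ have orthonormal columns, then $\mathcal S\mapsto[\![\theta]\!]$ preserves both $\|\cdot\|_F$ and $\|\cdot\|$.

### 2.2. Generalized Tensor Estimation

The target $\mathcal X^*$ has Tucker rank $(r_1,r_2,r_3)$, and $L$ is differentiable. The feasible set is

$$\Theta=\mathcal C_{\mathcal S}\times\mathcal C_1\times\mathcal C_2\times\mathcal C_3,\qquad \mathcal C=\{[\![\theta]\!]:\theta\in\Theta\}.$$

The four sets are closed, convex and rotation invariant. The last property means that for all $\mathbf R_k\in\mathbb O_{r_k}$, the set $\mathcal C_k$ is preserved by $\mathbf U_k\mapsto\mathbf U_k\mathbf R_k$, and $\mathcal C_{\mathcal S}$ is preserved by $\mathcal S\mapsto[\![\mathcal S;\mathbf R_1,\mathbf R_2,\mathbf R_3]\!]$.

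Algorithm 1 of HWZ is the iteration

$$\theta^{(t+1)}=\mathcal P_\Theta\big(\theta^{(t)}-\eta\nabla F(\theta^{(t)})\big),\qquad F(\theta)=L([\![\theta]\!])+\frac a4\sum_{k=1}^3\|\mathbf U_k^\top\mathbf U_k-b^2\mathbf I\|_F^2,\tag{2.2}$$

where $\mathcal P_\Theta$ is the Euclidean projection, which acts block by block. We put $\mathcal X^{(t)}=[\![\theta^{(t)}]\!]$.

## 3. Projected Gradient Descent

### 3.1. Restricted Correlated Gradient Condition

**Definition 3.1 (HWZ).** For $\alpha,\beta>0$, the loss $L$ satisfies $RCG(\alpha,\beta,\mathcal C)$ if, for all $\mathcal X\in\mathcal C$,

$$\langle\nabla L(\mathcal X)-\nabla L(\mathcal X^*),\,\mathcal X-\mathcal X^*\rangle\ge\alpha\|\mathcal X-\mathcal X^*\|_F^2+\beta\|\nabla L(\mathcal X)-\nabla L(\mathcal X^*)\|_F^2.$$

**Remark 3.1.** If $0\ne\mathcal X^*\in\mathcal C$, this condition forces $4\alpha\beta\le1$. To see this, apply it at $\mathcal X=-\mathcal X^*$, which lies in $\mathcal C$ by rotation invariance. The two norms $x,y$ on the right satisfy $xy\ge\alpha x^2+\beta y^2\ge2\sqrt{\alpha\beta}\,xy$. Since $x>0$, the first inequality gives $xy>0$, and the claim follows.

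### 3.2. Theoretical Analysis

The noise level is

$$\xi=\sup\big\{|\langle\nabla L(\mathcal X^*),\mathcal T\rangle|:\ \|\mathcal T\|_F\le1,\ \operatorname{rank}(\mathcal T)\le(r_1,r_2,r_3)\big\}.$$

The signal is described by $\overline\lambda=\|\mathcal X^*\|$, $\underline\lambda=\min_k\sigma_{r_k}(\mathcal M_k(\mathcal X^*))>0$ and $\kappa=\overline\lambda/\underline\lambda$.

**Theorem 3.1 (Local Convergence).** *For every $\omega\ge1$ there are constants $c,C_0,C,\rho>0$, depending only on $\omega$, with the following property. Suppose that $L$ satisfies $RCG(\alpha,\beta,\mathcal C)$ and that:*

*(i) the tuning parameters satisfy*

$$\frac1\omega\le\frac{\overline\lambda}{b^4}\le\omega,\qquad\frac{\alpha b^4}{\kappa^2}\le a\le4\alpha b^4,\qquad\eta=\frac{\eta_0\beta}{b^6},\qquad0<\eta_0\le\frac1{25\omega^6};$$

*(ii) $\mathcal X^*=[\![\theta^*]\!]$, both $\theta^*$ and $\theta^{(0)}$ lie in $\Theta$, and $\mathbf U_k^{*\top}\mathbf U_k^*=\mathbf U_k^{(0)\top}\mathbf U_k^{(0)}=b^2\mathbf I$ for $k=1,2,3$;*

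*(iii) the initialization and the signal satisfy*

$$\|\mathcal X^{(0)}-\mathcal X^*\|_F^2\le c\,\frac{\alpha\beta\underline\lambda^2}{\kappa^2},\qquad\underline\lambda^2\ge C_0\frac{\kappa^4}{\alpha^3\beta}\,\xi^2.$$

*Then, for all $t\ge0$,*

$$\|\mathcal X^{(t)}-\mathcal X^*\|_F^2\le C\left(\frac{\kappa^4}{\alpha^2}\xi^2+\kappa^2\Big(1-\frac{2\rho\alpha\beta\eta_0}{\kappa^2}\Big)^t\|\mathcal X^{(0)}-\mathcal X^*\|_F^2\right).$$

*One may take $\rho=1/(800\omega^8)$.*

**Remark 3.2.** Theorem 3.1 of HWZ is the case $a=4\alpha b^4/(3\kappa^2)$, with $\omega$ quantifying their assumption $b\asymp\overline\lambda^{1/4}$. Their proof is written for $\omega=1$ and gives $\rho=1/2000$ for $\eta_0\le1/28$. Their displayed objective has weight $a/2$, while their algorithm corresponds to the weight $a/4$ in (2.2). The range of $a$ in (i) covers both conventions.

### 3.3. Proof Sketch of Main Results

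Rescale so that $b=1$, and let $J$ be the derivative of $\Psi$. With $\mu=\sqrt{a/(4\alpha)}$, the gradient of $F$ takes the form $J^\top(g+z)$. Here $z$ is the noise $\nabla L(\mathcal X^*)$, and $g$ satisfies

$$\langle g,\Psi\rangle\ge\alpha\|\Psi\|_F^2+\beta\|g\|_F^2.$$

Let $h$ be the displacement of the current iterate from the nearest rotation of $\theta^*$. Taylor's theorem gives $Jh=\Psi+O(\|h\|_F^2)$, and a stability estimate gives $\|h\|_F\lesssim\kappa\|\Psi\|_F$. Hence $Jh$ can stand in for $\Psi$ in the inequality above, and the noiseless step $h\mapsto h-\eta J^\top g$ shrinks $h$. The noise displaces the result by $O(\eta\xi)$. Because we track the distance itself and not its square, the two effects simply add.

## 4. Extensions to General Order-$d$ Tensors

The definitions above make sense for any order $d\ge2$, and only the constants of the proof change.

**Theorem 4.1.** *Theorem 3.1 holds for order-$d$ tensors, with constants depending only on $\omega$ and $d$, if (i) is replaced by*

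$$\frac1\omega\le\frac{\overline\lambda}{b^{d+1}}\le\omega,\qquad\frac{\alpha b^{2d-2}}{\kappa^2}\le a\le4\alpha b^{2d-2},\qquad\eta=\frac{\eta_0\beta}{b^{2d}},\qquad0<\eta_0\le c.$$

*For $\omega=1$, the constants $1/c$, $C_0$, $C$ and $1/\rho$ are bounded by polynomials in $d$.*

HWZ state the order-$d$ result informally, and Qin, Wakin and Zhu (2025) point out that its guarantees could deteriorate exponentially in $d$. Theorem 4.1 shows that this does not happen when $b^{d+1}=\overline\lambda$. The proof is in Appendix C.

## 5. Discussions

The Tucker structure enters the analysis only through the two lemmas of Appendix B. The same argument therefore applies to any factorization whose residual map, with the regularizers included, satisfies analogous estimates.

We have not tried to improve the powers of $\kappa$. The model-specific parts of HWZ, namely the initializations, the bounds on $\xi$ and the minimax lower bounds, are separate from Theorem 3.1 and are not reproved here.

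## Appendix A. Proof of Theorem 3.1

**Step 1 (Notation and rescaling).** Replace $\theta$ by $\theta/b$, $\Theta$ by $\Theta/b$, and $L$ by $b^{-8}L(b^4\,\cdot)$. This divides $\mathcal X^{(t)},\mathcal X^*,\overline\lambda,\underline\lambda,\xi$ by $b^4$ and preserves $\alpha,\beta,\kappa$. It turns (2.2) into the same iteration with $(a/b^4,1,\eta b^6)$ in place of $(a,b,\eta)$. The theorem is unchanged, so we assume $b=1$. Then (i) gives

$$\overline\lambda\le\omega,\qquad\frac1{\omega\kappa}\le\underline\lambda\le\frac\omega\kappa,\qquad a=4\alpha\mu^2\ \text{ for some }\ \mu\in\Big[\frac1{2\kappa},1\Big].$$

Define $\Psi=(\Psi_0,\Psi_1,\Psi_2,\Psi_3)$ and $z$ by

$$\Psi_0(\theta)=[\![\theta]\!]-\mathcal X^*,\qquad\Psi_k(\theta)=\mu(\mathbf U_k^\top\mathbf U_k-\mathbf I),\qquad z=(\nabla L(\mathcal X^*),0,0,0).$$

The rotations of $\theta^*$ form the compact set

$$\mathcal O=\Big\{\big([\![\mathcal S^*;\mathbf R_1^\top,\mathbf R_2^\top,\mathbf R_3^\top]\!],\mathbf U_1^*\mathbf R_1,\mathbf U_2^*\mathbf R_2,\mathbf U_3^*\mathbf R_3\big):\mathbf R_k\in\mathbb O_{r_k}\Big\}\subset\Theta,$$

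on which $\Psi=0$. Let $e(\theta)$ be the Euclidean distance from $\theta$ to $\mathcal O$. The set

$$\mathcal B=\{\theta:\|\theta_i\|\le5\omega/4\ \text{ for }i=0,1,2,3\}$$

is convex and contains every $\theta$ with $e(\theta)\le1/4$.

Put $K=5\omega^3$ and $\Lambda=20\omega^4\kappa$. Lemmas B.1 and B.2 show that, for $\theta,\theta'\in\mathcal B$ and $J=D\Psi(\theta)$,

$$\|J\|\le K,\qquad\|J^\top z\|_F\le K\xi,\qquad\|\Psi(\theta)-\Psi(\theta')-J(\theta-\theta')\|_F\le K\|\theta-\theta'\|_F^2,\tag{A.1}$$

$$e(\theta)\le\Lambda\|\Psi(\theta)\|_F.\tag{A.2}$$

**Step 2 (Absorbing the regularizer).** For $\theta\in\Theta$, define

$$g=\big(\nabla L([\![\theta]\!])-\nabla L(\mathcal X^*),\ 2\alpha\Psi_1,\ 2\alpha\Psi_2,\ 2\alpha\Psi_3\big).$$

The regularizer in (2.2) equals $\alpha\sum_{k=1}^3\|\Psi_k\|_F^2$, so the chain rule gives $\nabla F(\theta)=J^\top(g+z)$. Moreover,

$$\langle g,\Psi\rangle\ge\alpha\|\Psi\|_F^2+\beta\|g\|_F^2.\tag{A.3}$$

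This holds in each of the four coordinates. In the first it is the RCG condition. In the others it follows from $2\alpha\ge\alpha+4\alpha^2\beta$, which is Remark 3.1.

**Step 3 (Error contraction).** Set

$$\delta=\frac{\sqrt{\alpha\beta}}{K\Lambda}\le\frac14,\qquad\gamma=\frac{\eta\alpha}{\Lambda^2}\in(0,1),\qquad q=\sqrt{1-\gamma}.$$

Let $\theta\in\Theta$ satisfy $e(\theta)\le\delta$, so that $\theta\in\mathcal B$. Take a nearest point $\bar\theta\in\mathcal O$ and put $h=\theta-\bar\theta$. By (A.1) and (A.2),

$$\|Jh-\Psi\|_F\le K\|h\|_F^2\le K\delta\Lambda\|\Psi\|_F=\sqrt{\alpha\beta}\,\|\Psi\|_F.\tag{A.4}$$

Together with (A.3), this gives

$$2\langle g,Jh\rangle\ge2\alpha\|\Psi\|_F^2+2\beta\|g\|_F^2-2\sqrt{\alpha\beta}\,\|\Psi\|_F\|g\|_F\ge\alpha\|\Psi\|_F^2+\beta\|g\|_F^2.$$

Now expand the square, and use $\eta K^2\le\beta$ and (A.2):

$$\|h-\eta J^\top g\|_F^2\le\|h\|_F^2-\eta\alpha\|\Psi\|_F^2-\eta(\beta-\eta K^2)\|g\|_F^2\le q^2\|h\|_F^2.$$

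The projection $\mathcal P_\Theta$ is nonexpansive and fixes $\bar\theta$. Therefore the next iterate $\theta^+$ satisfies

$$e(\theta^+)\le\|h-\eta J^\top g\|_F+\eta\|J^\top z\|_F\le q\,e(\theta)+\eta K\xi.\tag{A.5}$$

**Step 4 (Convergence analysis).** Put $\varepsilon_0=\|\mathcal X^{(0)}-\mathcal X^*\|_F$ and $N=2K\Lambda^2\xi/\alpha$. By (iii) and $\underline\lambda\le\omega/\kappa$,

$$\Lambda\varepsilon_0\le20\omega^5\sqrt c\;\frac{\sqrt{\alpha\beta}}\kappa,\qquad N\le\frac{4000\,\omega^{12}}{\sqrt{C_0}}\;\frac{\sqrt{\alpha\beta}}\kappa.$$

Since $\delta=\sqrt{\alpha\beta}/(100\omega^7\kappa)$, both are at most $\delta$ when $c$ is small enough and $C_0$ is large enough in terms of $\omega$.

The initial factors are orthonormal. Hence $\|\mathcal S^{(0)}\|=\|\mathcal X^{(0)}\|\le\omega+\delta$, so $\theta^{(0)}\in\mathcal B$, and $\|\Psi(\theta^{(0)})\|_F=\varepsilon_0$. By (A.2), $e(\theta^{(0)})\le\Lambda\varepsilon_0\le\delta$.

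As $\eta K\xi=\gamma N/2\le(1-q)N$, inequality (A.5) gives $e(\theta^+)\le q\,e(\theta)+(1-q)N$. By induction,

$$e(\theta^{(t)})\le q^t\Lambda\varepsilon_0+(1-q^t)N\le\delta\qquad\text{for all }t\ge0.$$

Finally, $\Psi$ is $K$-Lipschitz on $\mathcal B$ and vanishes on $\mathcal O$, so

$$\|\mathcal X^{(t)}-\mathcal X^*\|_F\le K\,e(\theta^{(t)})\le K\Lambda\,q^t\varepsilon_0+\frac{2K^2\Lambda^2}{\alpha}\,\xi.$$

Squaring proves the theorem, because $q^2=1-\alpha\beta\eta_0/(400\omega^8\kappa^2)$. $\square$

## Appendix B. Technical Lemmas

Both lemmas use the notation of Step 1.

**Lemma B.1 (Smoothness).** *The bounds (A.1) hold for all $\theta,\theta'\in\mathcal B$. In particular, $\Psi$ is $K$-Lipschitz on $\mathcal B$.*

**Proof.** Let $M=5\omega/4$, and fix a direction $v=(v_0,\dots,v_3)$ with $\|v\|_F=1$, so that $\sum_i\|v_i\|_F\le2$.

The derivative of $\Psi_0$ along $v$ is $\sum_{i=0}^3\mathcal T_i$, where $\mathcal T_i$ is the Tucker product with $\theta_i$ replaced by $v_i$. By (2.1), $\sum_i\|\mathcal T_i\|_F\le2M^3$. Each $\mathcal T_i$ has Tucker rank at most $(r_1,r_2,r_3)$, so $|\langle z,Jv\rangle|\le2M^3\xi\le K\xi$. This proves the second bound.

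In the second derivative of $\Psi_0$, two distinct blocks are replaced. By (2.1), its norm is at most $M^2\sum_{i\ne j}\|v_i\|_F\|v_j\|_F\le3M^2$.

For $k\ge1$, the first two derivatives of $\Psi_k$ are $\mu(v_k^\top\mathbf U_k+\mathbf U_k^\top v_k)$ and $2\mu v_k^\top v_k$. Their norms are at most $2M\|v_k\|_F$ and $2\|v_k\|_F^2$. Altogether,

$$\|Jv\|_F^2\le4M^6+4M^2\le K^2,\qquad\|D^2\Psi(\theta)[v,v]\|_F\le3M^2+2\le2K.$$

The first bound follows, and Taylor's theorem on the convex set $\mathcal B$ gives the third. $\square$

**Lemma B.2 (Stability).** *For all $\theta\in\mathcal B$, $\ e(\theta)\le\Lambda\|\Psi(\theta)\|_F$.*

**Proof.** Fix $k$ and take a polar decomposition $\mathbf U_k=\mathbf Q\mathbf H$, with $\mathbf Q^\top\mathbf Q=\mathbf I$ and $\mathbf H\succeq0$. Since $|s-1|\le|s^2-1|$ for $s\ge0$,

$$\|\mathbf U_k-\mathbf Q\|_F=\|\mathbf H-\mathbf I\|_F\le\|\mathbf H^2-\mathbf I\|_F\le2\kappa\|\Psi_k\|_F.$$

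Choose $\mathbf R_k\in\mathbb O_{r_k}$ so that $(\mathbf U_k^*\mathbf R_k)^\top\mathbf Q$ is symmetric positive semidefinite, and let $s_i\in[0,1]$ be its eigenvalues. With $\mathbf P=\mathbf I-\mathbf Q\mathbf Q^\top$,

$$\|\mathbf Q-\mathbf U_k^*\mathbf R_k\|_F^2=2\sum_i(1-s_i)\le2\sum_i(1-s_i^2)=2\|\mathbf P\mathbf U_k^*\|_F^2.$$

Now $\mathcal M_k(\mathcal X^*)=\mathbf U_k^*\mathbf V$ for a matrix $\mathbf V$ with $r_k$ rows and $\sigma_{r_k}(\mathbf V)\ge\underline\lambda$, while $\mathbf P\mathcal M_k([\![\theta]\!])=0$. Hence

$$\underline\lambda\,\|\mathbf P\mathbf U_k^*\|_F\le\|\mathbf P\mathcal M_k(\mathcal X^*)\|_F=\|\mathbf P\mathcal M_k(\Psi_0)\|_F\le\|\Psi_0\|_F.$$

These three displays and $1/\underline\lambda\le\omega\kappa$ give

$$\|\mathbf U_k-\mathbf U_k^*\mathbf R_k\|_F\le\omega\kappa\big(2\|\Psi_k\|_F+\sqrt2\,\|\Psi_0\|_F\big).$$

Let $\bar\theta\in\mathcal O$ be the point given by these rotations, and let $\theta'\in\mathcal B$ have the core of $\theta$ and the factors of $\bar\theta$. The Minkowski and Cauchy–Schwarz inequalities yield $\|\theta-\theta'\|_F\le\sqrt{10}\,\omega\kappa\|\Psi(\theta)\|_F$. The points $\theta'$ and $\bar\theta$ share the same orthonormal factors, so $\|\theta'-\bar\theta\|_F=\|\Psi(\theta')\|_F$. By the Lipschitz property in Lemma B.1,

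$$\begin{aligned}e(\theta)&\le\|\theta-\theta'\|_F+\|\Psi(\theta')\|_F\le(K+1)\|\theta-\theta'\|_F+\|\Psi(\theta)\|_F\\&\le(6\sqrt{10}+1)\,\omega^4\kappa\,\|\Psi(\theta)\|_F\le\Lambda\|\Psi(\theta)\|_F.\qquad\square\end{aligned}$$

## Appendix C. Proof of Theorem 4.1

In Step 1, rescale the loss to $b^{-2d-2}L(b^{d+1}\,\cdot)$, and define $\mathcal B$ with the bound $M=(1+1/d)\omega$ in place of $5\omega/4$. Then $M^d\le3\omega^d$, and $\mathcal B$ contains every $\theta$ with $e(\theta)\le1/d$.

There are now $d+1$ blocks. In Lemma B.1, the bounds $2M^3$ and $3M^2$ become $\sqrt{d+1}\,M^d$ and $dM^{d-1}$. In Lemma B.2, $\sqrt{10}$ becomes $\sqrt{2d+4}$. Thus (A.1) and (A.2) hold with

$$K=3(d+2)\omega^d,\qquad\Lambda=(K+2)\sqrt{2d+4}\;\omega\kappa.$$

Since $\delta\le1/K\le1/d$, Steps 2–4 apply with these values whenever $\eta_0\le1/K^2$. The resulting constants $1/c$, $C_0$, $C$ and $1/\rho$ are bounded by polynomials in $K$, $\Lambda/\kappa$ and $\omega$, and hence by polynomials in $d$ when $\omega=1$. $\square$
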